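\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper, total={6in, 10in}]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sset}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\frob}[1]{\left\| #1 \right\|_{F}}
\newcommand{\nucl}[1]{\left\| #1 \right\|_{*}}
\newcommand{\twonorm}[1]{\left\| #1 \right\|_{2}}
\newcommand{\spec}[1]{\left\| #1 \right\|}
\newcommand{\wnorm}[1]{\left\| #1 \right\|_{\rho}}
\newcommand{\scal}[1]{\left\langle #1 \right\rangle_F}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{Does robust blind deconvolution need a dual certificate?}
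\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostin, Krahmer, and St\"oger showed that the error of nuclear norm
minimization for randomized blind deconvolution is bounded by the square root
of the adversarial noise level, up to logarithmic factors. Their argument rests
on a dual certificate constructed by the Golfing scheme. We give a short,
self-contained proof which uses no certificate, no partition of the
measurements, and no restricted isometry property. Instead, we bound a single
weighted $\ell_1$-norm of the measurements from below, with deterministic
weights given by a geometric series. The argument also removes the logarithmic
factors from the error bound and requires fewer measurements.
\end{abstract}

\section{Introduction}

In blind deconvolution, one observes the convolution $w \circledast x$ of two
signals in $\C^L$ and would like to determine both of them. We work in the model
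of Ahmed, Recht, and Romberg \cite{ARR}, where $w$ lies in a fixed subspace of
dimension $K$ and $x$ lies in a random subspace of dimension $N$. The task then
amounts to finding a rank-one matrix $X_0 \in \C^{K \times N}$ from linear
measurements
\begin{equation*}
  y = \A(X_0) + e \in \C^L, \qquad \twonorm{e} \le \tau .
\end{equation*}
The noise $e$ is adversarial, so it may depend on both $\A$ and $X_0$. The
standard convex estimator solves
\begin{equation}\label{sdp}
\begin{split}
  &\text{minimize } \nucl{X} \\
  &\text{subject to } \twonorm{\A(X) - y} \le \tau .
\end{split}
\end{equation}

The first guarantees for \eqref{sdp} bound the error by $\tau$ times a factor
that grows with the dimension \cite{ARR,LS,JKS}. Krahmer and St\"oger \cite{KS}
showed that for very small $\tau$ such a factor reflects the geometry of the
problem. Kostin, Krahmer, and St\"oger \cite{KKS} then proved a bound of order
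$\sqrt{\frob{X_0}\tau}$ for all $\tau \le \frob{X_0}$, in which the dimension
enters only logarithmically. Most of the work behind their theorem goes into the
construction of an exact dual certificate of small norm. In this note we show
that this construction can be dispensed with.

\medskip\noindent
\textbf{Theorem \ref{thm:main} (informal).} \textit{If the coherence parameters
are bounded and $L \gtrsim K \log L + N$, then with high probability every
minimizer $\hat X$ of \eqref{sdp} satisfies}
\begin{equation*}
  \|\hat X - X_0\|_F \le 6 \sqrt{\frob{X_0}\, \tau}.
\end{equation*}

On the descent cone of the nuclear norm, $\twonorm{\A(Z)}$ can be much smaller
than $\frob{Z}$. We therefore compare it with a weaker norm $\wnorm{Z}$, which
is, up to a constant, the expectation of a weighted $\ell_1$-norm of $\A(Z)$.
For suitable weights, this norm controls both the reconstruction error and the
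fluctuations of the weighted $\ell_1$-norm on the cone.

\subsection{Organisation of the paper and our contribution}

Section \ref{sec:background} describes the model, the theorem of \cite{KKS}, and
the three classical inequalities that we use without proof. In Section
\ref{sec:main} we state our result, check that it contains that theorem, and
reduce it to three lemmas. These are proved in Section \ref{sec:aux}, and
Section \ref{sec:outlook} lists some open questions.

Our contribution is the choice of weights in Lemma \ref{lem:weights}, together
with the observation that it allows a standard empirical process argument to
cover the entire descent cone (Lemma \ref{lem:lower}). We do not rely on any
earlier result about blind deconvolution.

\section{Background and related work}\label{sec:background}

\subsection{Blind deconvolution}

Let $w = B h_0$ and $x = C \overline{m_0}$ with nonzero $h_0 \in \C^K$ and
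$m_0 \in \C^N$. Here $B \in \C^{L \times K}$ is deterministic with
$B^*B = \Id$, and $C \in \C^{L \times N}$ has independent circularly symmetric
complex Gaussian entries of variance $1/L$. Let $F$ be the unitary discrete
Fourier matrix, and write $b_\ell^*$ and $c_\ell^{T}$ for the rows of $FB$ and
$\sqrt{L} FC$. The Fourier transform of the circular convolution
$w \circledast x$ equals $\A(X_0)$, where $X_0 = h_0 m_0^*$ and
\begin{equation}\label{operator}
  \A(X)_\ell \coloneqq b_\ell^* X c_\ell = \scal{b_\ell c_\ell^*, X},
  \qquad \ell \in [L].
\end{equation}
All we need from this model is that $c_1, \dots, c_L$ are independent standard
complex Gaussian vectors in $\C^N$ and that
\begin{equation}\label{frame}
  \sum_{\ell=1}^L b_\ell b_\ell^* = \Id .
\end{equation}
The coherence parameters are
\begin{equation*}
  \mu_{\max}^2 \coloneqq \frac{L}{K} \max_{\ell} \twonorm{b_\ell}^2,
  \qquad
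  \mu_{h_0}^2 \coloneqq \frac{L}{\twonorm{h_0}^2} \max_{\ell} |b_\ell^* h_0|^2 .
\end{equation*}
By \eqref{frame}, both are at least $1$.

\subsection{Nuclear norm minimization}

The result that we set out to prove is the following.

\begin{theorem}[{\cite[Theorem 3.1]{KKS}}]\label{thm:KKS}
There is a universal constant $C_1$ with the following property. If
$\omega \ge 1$ and
\begin{equation}\label{oldsamples}
  L \ge C_1 \omega \left( K \mu_{\max}^2 \log(K \mu_{\max}^2)
  + N \mu_{h_0,\omega}^2 \right) \log^3 L,
\end{equation}
then with probability $1 - \mathcal{O}(L^{-\omega})$ each minimizer $\hat X$ of
\eqref{sdp} obeys
\begin{equation}\label{oldbound}
  \|\hat X - X_0\|_F \lesssim \max\left\{ (\log(\omega L))^{1/4}
  \sqrt{\frob{X_0} \tau},\ \sqrt{\log(\omega L)}\, \tau \right\}.
\end{equation}
\end{theorem}

The parameter $\mu_{h_0,\omega}^2$ comes from the Golfing scheme. To each
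admissible partition of $[L]$ one assigns the larger of $\mu_{h_0}^2$ and a
second quantity depending on the partition, and $\mu_{h_0,\omega}^2$ is the
smallest of these values \cite[Appendix A.2]{KKS}. We only use that
$\mu_{h_0,\omega} \ge \mu_{h_0}$.

\subsection{Proof methods for robust low-rank matrix recovery}

\subsubsection{Dual certificates}

The proof of Theorem \ref{thm:KKS} in \cite{KKS} imports from \cite{JKS} an
admissible partition of the measurements, a bound on $\spec{\A}$, restricted
isometry properties for $\A$ and for each block of the partition, and the
analysis of the Golfing scheme of Gross \cite{Gross}. The resulting approximate
certificate is converted into an exact one as in \cite{Fuchs}, and is then
tested against descent directions. None of these steps is needed below. For the
related problem of matrix completion, the optimal sampling rate has recently
been obtained by refined certificate constructions \cite{Hariri,Yan}.

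\subsubsection{Descent cone analysis}

Descent cone analysis \cite{CRPW} bounds $\twonorm{\A(Z)}$ from below directly,
for all directions $Z$ in which the nuclear norm does not increase. The earlier
argument closest to ours is that of Krahmer and St\"oger \cite{KS}. They use the
unweighted norm $\sum_\ell \twonorm{Z^* b_\ell}$ and the small-ball method on the
part of the cone that is not nearly orthogonal to $X_0$. This gives an error
bound which does not tend to zero with $\tau$. Our norm is a weighted version of
theirs, and Lemma \ref{lem:descent} is a variant of geometric facts from
\cite{KS} and \cite[Lemmas 3.2 and 3.4]{KKS}.

We borrow three further ideas. Estimating the $\ell_1$-norm of rank-one
measurements is familiar from PhaseLift \cite{CSV}. The combination of
symmetrization, contraction, and Gaussian concentration follows Plan and
Vershynin \cite[Lemma 2.1]{PV}. The series defining our weights is a
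finite-dimensional instance of the iteration of Rubio de Francia from the theory
of weighted inequalities, see \cite{CMP}.

\subsubsection{Gaussian inequalities}

We use the following standard facts.

\begin{itemize}
\item[(G1)] \emph{Symmetrization and contraction}
\cite[Lemma 6.3 and Theorem 4.12]{LT}. Let $\xi_1, \dots, \xi_L$ be independent
centered Gaussian linear functionals on a finite-dimensional real vector space,
and let $\Sset$ be a compact subset of that space. Then
\begin{equation*}
  \E \max_{Z \in \Sset} \Big| \sum_\ell \big( |\xi_\ell(Z)|
  - \E |\xi_\ell(Z)| \big) \Big|
  \le 4\, \E \max_{Z \in \Sset} \Big| \sum_\ell \xi_\ell(Z) \Big| .
\end{equation*}
Each of the two cited results contributes a factor $2$. The random signs that
they introduce can be dropped because the $\xi_\ell$ are symmetric.

\item[(G2)] \emph{The Chevet--Gordon inequality} \cite[Proposition 10.1]{HMT}.
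If $D \in \C^{K \times L}$ is fixed and $\Gamma \in \C^{L \times N}$ is standard
complex Gaussian, then
\begin{equation*}
  \E \spec{D \Gamma} \le 3 \big( \frob{D} + \sqrt{N} \spec{D} \big).
\end{equation*}
The cited statement is for real matrices and has constant $1$. Splitting $D$ and
$\Gamma$ into real and imaginary parts gives the constant $4/\sqrt{2} \le 3$.

\item[(G3)] \emph{Concentration} \cite[Theorem 5.6]{BLM}. If $\Gamma$ is as in
(G2) and $f$ is real-valued and $\lambda$-Lipschitz with respect to the
Frobenius norm, then
\begin{equation*}
  \Prob\big( f(\Gamma) \le \E f(\Gamma) - t \big) \le \exp(-t^2/\lambda^2)
  \qquad \text{for all } t > 0 .
\end{equation*}
\end{itemize}

\subsection{Notation}

The symbols $\spec{\cdot}$, $\frob{\cdot}$, and $\nucl{\cdot}$ stand for the
spectral, Frobenius, and nuclear norms, and $\scal{X,Z} = \Tr(X^*Z)$. A random
vector or matrix is standard complex Gaussian if the real and imaginary parts of
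its entries are independent $\mathcal{N}(0,1/2)$ variables. The indices $k$ and
$\ell$ range over $[L] = \{1, \dots, L\}$, logarithms are natural, and
$\lesssim$ hides a universal constant.

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
There is a universal constant $C_0 \ge 32$ with the following property. Let $\A$
be given by \eqref{operator}, fix $X_0 = h_0 m_0^* \ne 0$, and suppose that
\begin{equation}\label{samples}
  L \ge C_0 \left( K \mu_{\max}^2 (1 + \log L) + N \mu_{h_0}^2 \right).
\end{equation}
Then, with probability at least $1 - \exp\big(-L/(32 K \mu_{\max}^2)\big)$, for
all $\tau \ge 0$ and all $y = \A(X_0) + e$ with $\twonorm{e} \le \tau$, every
minimizer $\hat X$ of \eqref{sdp} satisfies
\begin{equation}\label{bound}
  \|\hat X - X_0\|_F \le 6 \sqrt{\frob{X_0}\, \tau}.
\end{equation}
\end{theorem}

Let us check that this contains Theorem \ref{thm:KKS}. That theorem is vacuous
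for $L = 1$, so let $L \ge 2$. Then $1 + \log L \le 6 \log^3 L$. Put
$s = K \mu_{\max}^2 \ge 1$ and $n = N \mu_{h_0}^2 \ge 1$. Since
$s \le s \log s + 1$, we have $s + n \le 2(s \log s + n)$. Hence
\eqref{oldsamples} with $C_1 = 12 C_0$ implies
\begin{equation*}
  L \ge C_0\, \omega\, (s + n)(1 + \log L).
\end{equation*}
This gives \eqref{samples}, as well as $\exp(-L/(32 s)) \le L^{-\omega}$.
Finally, \eqref{bound} implies \eqref{oldbound} because
$\log(\omega L) \ge \log 2$.

\subsection{Proof of Theorem \ref{thm:main}}

After rescaling $h_0$ and $m_0$, we may write $X_0 = \nu h_0 m_0^*$ with unit
vectors $h_0, m_0$ and $\nu = \frob{X_0} = \nucl{X_0}$. We abbreviate
\begin{equation*}
  P \coloneqq \Id - m_0 m_0^*, \qquad
  \theta \coloneqq \max_\ell \twonorm{b_\ell}^2 = \frac{K \mu_{\max}^2}{L}.
\end{equation*}
The first lemma shows that it suffices to bound the vector $Z^* h_0$, where $Z$
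is the reconstruction error.

\begin{lemma}[Descent directions]\label{lem:descent}
If $\nucl{X_0 + Z} \le \nucl{X_0}$, then
\begin{equation*}
  \frob{Z}^2 \le 2 \nu \twonorm{Z^* h_0}
  \qquad \text{and} \qquad
  \nucl{ZP} \le 2 \twonorm{Z^* h_0}.
\end{equation*}
\end{lemma}

The second lemma provides the weights. The choice $\rho_\ell = |b_\ell^* h_0|$
would be adapted to $h_0$, whereas constant weights would satisfy (iii) below.
We need both features at once.

\begin{lemma}[Weights]\label{lem:weights}
There are deterministic numbers $\rho_1, \dots, \rho_L > 0$ such that
\begin{itemize}
\item[(i)] $\rho_\ell^2 \ge |b_\ell^* h_0|^2 + 1/L$ for all $\ell$;
\item[(ii)] $\sum_\ell \rho_\ell^2 \le 4$ and
  $\max_\ell \rho_\ell^2 \le 4 \mu_{h_0}^2 / L$;
\item[(iii)] $\sum_\ell \rho_\ell^2\, |b_\ell^* b_k|^2 \le 2 \theta \rho_k^2$
  for all $k$.
\end{itemize}
\end{lemma}

We fix such weights and set
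\begin{equation*}
  \wnorm{Z} \coloneqq \sum_{\ell} \rho_\ell \twonorm{Z^* b_\ell}.
\end{equation*}
By \eqref{frame}, this is a norm on $\C^{K \times N}$, and together with (i) we
obtain
\begin{equation}\label{dominates}
  \twonorm{Z^* h_0} = \Big\| \sum_\ell Z^* b_\ell\, b_\ell^* h_0 \Big\|_2
  \le \wnorm{Z}.
\end{equation}
The third lemma is the only one that involves randomness.

\begin{lemma}[Lower bound for $\twonorm{\A(Z)}$]\label{lem:lower}
Assume \eqref{samples}. With probability at least $1 - \exp(-1/(32\theta))$,
\begin{equation*}
  \wnorm{Z} \le 8 \twonorm{\A(Z)}
  \qquad \text{for all } Z \text{ with } \nucl{ZP} \le 2 \wnorm{Z}.
\end{equation*}
\end{lemma}

Suppose that the event in Lemma \ref{lem:lower} occurs, and let
$Z = \hat X - X_0$. Both $X_0$ and $\hat X$ are feasible, so
$\twonorm{\A(Z)} \le 2\tau$, and $\nucl{X_0 + Z} \le \nucl{X_0}$ by minimality.
Lemma \ref{lem:descent} and \eqref{dominates} give $\nucl{ZP} \le 2 \wnorm{Z}$.
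Therefore
\begin{equation}\label{linear}
  \twonorm{Z^* h_0} \le \wnorm{Z} \le 8 \twonorm{\A(Z)} \le 16 \tau .
\end{equation}
The first inequality of Lemma \ref{lem:descent} now yields
$\frob{Z}^2 \le 32 \nu \tau$, which proves \eqref{bound}. \qed

\begin{remark}
Inequality \eqref{linear} shows that the component of the error with column
space spanned by $h_0$ is linear in $\tau$, with no dimension factor. It also
gives a linear bound for the whole error. Indeed, by \eqref{frame} and
$\rho_\ell \ge L^{-1/2}$,
\begin{equation*}
  \frob{Z} \le \sum_\ell \twonorm{b_\ell} \twonorm{Z^* b_\ell}
  \le \sqrt{\theta L}\, \wnorm{Z} \le 16 \mu_{\max} \sqrt{K}\, \tau .
\end{equation*}
\end{remark}

\section{Proof of auxiliary results}\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:descent}}

Let $X = X_0 + Z$ and $\beta = -\re(h_0^* Z m_0)$, so that
$\beta \le \twonorm{Z^* h_0}$. The first claim follows from
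\begin{equation*}
  \nu^2 \ge \nucl{X}^2 \ge \frob{X}^2 = \nu^2 - 2 \nu \beta + \frob{Z}^2 .
\end{equation*}
For the second, let $U \Sigma V^*$ be a reduced singular value decomposition of
$M = (\Id - h_0 h_0^*) Z P$, with $UV^* = 0$ if $M = 0$. Since $U^* h_0 = 0$ and
$V^* m_0 = 0$, the matrix $h_0 m_0^* + U V^*$ has spectral norm $1$. Thus
\begin{equation*}
  \nu \ge \nucl{X} \ge \re \scal{h_0 m_0^* + U V^*, X}
  = \nu - \beta + \nucl{M},
\end{equation*}
that is, $\nucl{M} \le \beta$. As $ZP = h_0 h_0^* Z P + M$, we conclude that
$\nucl{ZP} \le \twonorm{Z^* h_0} + \beta \le 2 \twonorm{Z^* h_0}$. \qed

\subsection{Proof of Lemma \ref{lem:weights}}

Define a vector $a$ and a symmetric matrix $Q$, both with nonnegative entries, by
\begin{equation*}
  a_\ell = |b_\ell^* h_0|^2 + \frac{1}{L}, \qquad
  Q_{k\ell} = \frac{|b_\ell^* b_k|^2}{2\theta}.
\end{equation*}
By \eqref{frame}, the $k$th row of $Q$ sums to
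$\twonorm{b_k}^2/(2\theta) \le 1/2$. Hence $Q$ has norm at most $1/2$ on both
$\ell_1$ and $\ell_\infty$, and the series
\begin{equation*}
  u = a + Qa + Q^2 a + \cdots
\end{equation*}
converges. Set $\rho_\ell = \sqrt{u_\ell}$. Property (i) is the entrywise
inequality $u \ge a$. Property (ii) follows from $\|u\|_1 \le 2 \|a\|_1 = 4$ and
$\|u\|_\infty \le 2 \|a\|_\infty \le 4 \mu_{h_0}^2 / L$. Property (iii) is the
entrywise inequality $Qu = u - a \le u$. \qed

\subsection{Proof of Lemma \ref{lem:lower}}

Let $\Gamma \in \C^{L \times N}$ be the standard complex Gaussian matrix with
rows $c_\ell^*$, and let $D \in \C^{K \times L}$ have columns
$\rho_\ell b_\ell$. Since $DD^* = \sum_\ell \rho_\ell^2 b_\ell b_\ell^*$,
properties (ii) and (iii) and \eqref{frame} give
\begin{equation}\label{D}
  \frob{D} \le 2 \sqrt{\theta}, \qquad
  \spec{D} \le \frac{2 \mu_{h_0}}{\sqrt{L}}, \qquad
  \twonorm{D^* b_k} \le \sqrt{2\theta}\, \rho_k \quad \text{for all } k.
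\end{equation}
By homogeneity, it is enough to consider the nonempty compact set
\begin{equation*}
  \Sset = \left\{ Z \in \C^{K \times N} : \wnorm{Z} = 1,\ \nucl{ZP} \le 2 \right\}.
\end{equation*}
Put
\begin{equation*}
  \xi_\ell(Z) = \rho_\ell \re(b_\ell^* Z c_\ell), \qquad
  f(\Gamma) = \min_{Z \in \Sset} \sum_\ell |\xi_\ell(Z)| .
\end{equation*}
By the Cauchy--Schwarz inequality and (ii), $f(\Gamma) \le 2 \twonorm{\A(Z)}$
for every $Z \in \Sset$. So it suffices to show that $f(\Gamma) \ge 1/4$ with
the stated probability.

\medskip\noindent
\textbf{1. Expectation.}
The variable $\xi_\ell(Z)$ is centered Gaussian with variance
$\rho_\ell^2 \twonorm{Z^* b_\ell}^2 / 2$, so that
$\sum_\ell \E |\xi_\ell(Z)| = \wnorm{Z}/\sqrt{\pi}$. Moreover,
$\sum_\ell \xi_\ell(Z) = \re \scal{D\Gamma, Z}$. Thus (G1) gives
\begin{equation}\label{mean}
  \E f(\Gamma) \ge \frac{1}{\sqrt{\pi}}
  - 4\, \E \max_{Z \in \Sset} \left| \scal{D\Gamma, Z} \right| .
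\end{equation}
Let $g_k = b_k^* D \Gamma m_0 / \rho_k$. Splitting $Z = Z m_0 m_0^* + ZP$ and
inserting \eqref{frame} in the first term, we find for $Z \in \Sset$ that
\begin{equation}\label{split}
  \left| \scal{D\Gamma, Z} \right|
  = \Big| \sum_k \overline{g_k}\, \rho_k\, b_k^* Z m_0 + \scal{D\Gamma, ZP} \Big|
  \le \max_k |g_k| + 2 \spec{D\Gamma}.
\end{equation}
The vector $\Gamma m_0$ is standard complex Gaussian. Hence each $g_k$ is a
circularly symmetric Gaussian variable, and its variance
$\twonorm{D^* b_k}^2/\rho_k^2$ is at most $2\theta$ by \eqref{D}. It follows
that $\Prob(|g_k|^2 > 2\theta t) \le \exp(-t)$, and by a union bound,
\begin{equation*}
  \E \max_k |g_k|^2 \le 2\theta \int_0^\infty \min\{1, L \exp(-t)\}\, dt
  = 2\theta (1 + \log L).
\end{equation*}
Using (G2) and \eqref{D} for the last term of \eqref{split}, and then
\eqref{samples}, we arrive at
\begin{equation*}
  \E \max_{Z \in \Sset} \left| \scal{D\Gamma, Z} \right|
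  \le \sqrt{2\theta(1 + \log L)} + 12 \sqrt{\theta}
  + 12 \sqrt{\frac{N \mu_{h_0}^2}{L}}
  \le \frac{26}{\sqrt{C_0}} .
\end{equation*}
Since $1/\sqrt{\pi} > 1/2$, inequality \eqref{mean} shows that
$\E f(\Gamma) \ge 1/2$ if $C_0$ is a large enough universal constant.

\medskip\noindent
\textbf{2. Concentration.}
If $\Gamma'$ has rows $(c'_\ell)^*$, then by the Cauchy--Schwarz inequality,
\begin{equation*}
  |f(\Gamma) - f(\Gamma')|
  \le \max_{Z \in \Sset} \sum_\ell \rho_\ell \twonorm{Z^* b_\ell}
      \twonorm{c_\ell - c'_\ell}
  \le \max_{Z \in \Sset} \frob{D^* Z} \frob{\Gamma - \Gamma'} .
\end{equation*}
For $Z \in \Sset$, \eqref{frame} and \eqref{D} yield
\begin{equation*}
  \frob{D^* Z} = \Big\| \sum_k D^* b_k\, b_k^* Z \Big\|_F
  \le \sum_k \twonorm{D^* b_k} \twonorm{Z^* b_k}
  \le \sqrt{2\theta}\, \wnorm{Z} = \sqrt{2\theta}.
\end{equation*}
So $f$ is $\sqrt{2\theta}$-Lipschitz, and (G3) with $t = 1/4$ gives
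$\Prob(f(\Gamma) \le 1/4) \le \exp(-1/(32\theta))$. \qed

\section{Outlook}\label{sec:outlook}

The argument suggests several questions, which we leave open.
\begin{enumerate}
\item \textbf{The remaining logarithm:} The factor $\log L$ in \eqref{samples}
  comes only from the maximum of the $g_k$ in \eqref{split}. Does \eqref{bound}
  hold with high probability once $L \gtrsim K\mu_{\max}^2 + N\mu_{h_0}^2$?
\item \textbf{Blind demixing:} For a sum of several convolutions \cite{LS,JKS},
  each summand comes with its own frame and its own signal. Can one set of
  weights serve all of them without a loss in the number of measurements?
\item \textbf{Less random measurements:} Our proof uses the Gaussian
  distribution of the $c_\ell$ throughout Lemma \ref{lem:lower}. It would be
  interesting to find an analogue of this lemma for structured coding matrices
  or for matrix completion.
\end{enumerate}

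\begin{thebibliography}{CRPW12}

\bibitem[ARR14]{ARR} A.~Ahmed, B.~Recht, and J.~Romberg.
Blind deconvolution using convex programming.
\emph{IEEE Trans. Inform. Theory} 60 (2014), 1711--1732.

\bibitem[BLM13]{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem[CMP11]{CMP} D.~Cruz-Uribe, J.~M. Martell, and C.~P\'erez.
\emph{Weights, Extrapolation and the Theory of Rubio de Francia}.
Birkh\"auser, 2011.

\bibitem[CRPW12]{CRPW} V.~Chandrasekaran, B.~Recht, P.~A. Parrilo, and
A.~S. Willsky. The convex geometry of linear inverse problems.
\emph{Found. Comput. Math.} 12 (2012), 805--849.

\bibitem[CSV13]{CSV} E.~J. Cand\`es, T.~Strohmer, and V.~Voroninski.
PhaseLift: Exact and stable signal recovery from magnitude measurements via
convex programming. \emph{Comm. Pure Appl. Math.} 66 (2013), 1241--1274.

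\bibitem[Fuc+21]{Fuchs} T.~Fuchs, D.~Gross, P.~Jung, F.~Krahmer, R.~Kueng, and
D.~St\"oger. Proof methods for robust low-rank matrix recovery.
arXiv:2106.04382, 2021.

\bibitem[Gro11]{Gross} D.~Gross.
Recovering low-rank matrices from few coefficients in any basis.
\emph{IEEE Trans. Inform. Theory} 57 (2011), 1548--1566.

\bibitem[Har26]{Hariri} E.~Hariri. Optimal matrix completion.
arXiv:2611.40571, 2026.

\bibitem[HMT11]{HMT} N.~Halko, P.-G. Martinsson, and J.~A. Tropp.
Finding structure with randomness: Probabilistic algorithms for constructing
approximate matrix decompositions. \emph{SIAM Rev.} 53 (2011), 217--288.

\bibitem[JKS18]{JKS} P.~Jung, F.~Krahmer, and D.~St\"oger.
Blind demixing and deconvolution at near-optimal rate.
\emph{IEEE Trans. Inform. Theory} 64 (2018), 704--727.

\bibitem[KKS23]{KKS} J.~Kostin, F.~Krahmer, and D.~St\"oger.
How robust is randomized blind deconvolution via nuclear norm minimization
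against adversarial noise? arXiv:2303.10030, 2023.

\bibitem[KS21]{KS} F.~Krahmer and D.~St\"oger.
On the convex geometry of blind deconvolution and matrix completion.
\emph{Comm. Pure Appl. Math.} 74 (2021), 790--832.

\bibitem[LS17]{LS} S.~Ling and T.~Strohmer.
Blind deconvolution meets blind demixing: Algorithms and performance bounds.
\emph{IEEE Trans. Inform. Theory} 63 (2017), 4497--4520.

\bibitem[LT91]{LT} M.~Ledoux and M.~Talagrand.
\emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem[PV14]{PV} Y.~Plan and R.~Vershynin.
Dimension reduction by random hyperplane tessellations.
\emph{Discrete Comput. Geom.} 51 (2014), 438--461.

\bibitem[Yan+26]{Yan} H.~Yan, Y.~Cao, Y.~Tong, Q.~Zhang, C.~Lu, X.~Hu, and
B.~Zhou. Achieving order-optimal matrix completion via nuclear norm
minimization. arXiv:2612.05894, 2026.

\end{thebibliography}
\end{document}
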